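\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{observation}{Observation}
\newtheorem{claim}{Claim}
\newcommand{\M}{\textsf{M}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\past}[1]{\lfloor #1\rfloor}
\newcommand{\hist}[1]{\lceil #1\rceil}
\newcommand{\ic}{\mathbin{\#}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\s}[1]{\mathsf{#1}}
\newcommand{\n}[1]{\bar{\mathsf{#1}}}

\title{On Causal Distributability of Petri Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study which Petri nets can be implemented by sequential components with
asynchronous communication when causality, branching time and divergence must
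all be preserved. If silent transitions may not disable visible ones, a plain
one-safe net has such an implementation iff no chain of immediate conflicts
connects two concurrent events of its unfolding. Without this restriction, no
characterisation by forbidden finite patterns exists. In both settings the
question is undecidable for finite one-safe nets, whether or not implementations
are required to be finite.
\end{abstract}

\section{Introduction}

This paper asks when a concurrent system can be distributed without changing its
causal structure. A distributed system, in the sense of van Glabbeek, Goltz and
Schicke-Uffmann \cite{GGS12}, is a collection of sequential components that
interact only through asynchronous messages. These authors determined which
Petri nets have such an implementation when branching time, divergence and the
overlap of actions in time are observed. The only obstacle is a pattern of three
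transitions, the \emph{fully reachable pure} \M. Their implementation does not
preserve causality. They left open which nets can be distributed when causality,
too, has to be preserved in full \cite{GGS12,GGS13}.

We address this problem for plain one-safe specifications, where causality is
unambiguous. Implementations may be arbitrary labelled nets, possibly infinite
or unbounded. For these specifications the notion of a correct implementation
is robust: the combination of pomset traces, failures and divergence already
implies a branching, hereditary form of history preserving bisimilarity.

The answer depends on whether an implementation may \emph{withdraw} a visible
action, that is, disable it silently in order to offer it at another location.
Without withdrawal there is a single obstacle, which we call an \emph{unfolded}
\M: a chain of immediate conflicts between two concurrent events. A net without
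this pattern has a distributed implementation with the very same event
structure.

Withdrawal turns out to add power. A silent race can decide where a conflict
will be resolved, without any visible action coming to depend on its rival in
the race. This power cannot be described by finite patterns. We exhibit a finite
net that has no causal distributed implementation, although each of its finite
unrollings has one.

Our main result is that causal distributability is undecidable. The nets that
have a finite one-safe implementation without silent transitions, and with an
isomorphic event structure, cannot be separated by any algorithm from those that
have no causal implementation at all. Thus every variant of the problem between
these extremes is undecidable, already for nets that are distributable in the
sense of \cite{GGS12}. In particular, the semi-structural characterisation given
there has no causal counterpart.

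The impossibility proofs have to cover all uses of silent transitions. For this
we develop a method that traces the locations at which an implementation can
offer an event. It combines bivalence arguments with bounds on what a silent
transition may depend on.

\section{Basic Notions}\label{sec-basic}

\begin{definition}
A \emph{net} is a tuple $N=(S,T,F,M_0,\ell)$ of places, transitions, arc weights
$F:(S\times T)\cup(T\times S)\to\N$, an initial marking $M_0:S\to\N$, and a
labelling $\ell$ of transitions by visible actions or the silent action $\tau$.
Every transition has a preplace. Firing and reachability are as usual.
Transitions $t,u$ are \emph{concurrent} if some reachable marking enables the
multiset $\{t\}+\{u\}$. The net is \emph{one-safe} if no reachable marking has
two tokens on a place, and \emph{plain} if $\ell$ is injective and avoids $\tau$.
\end{definition}

We use the standard causal semantics, in which tokens are individuals
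\cite{NPW81,GR83}.

\begin{definition}
The \emph{initial tokens} are the triples $(\bot,s,i)$ with $1\le i\le M_0(s)$.
An \emph{event} is a pair $x=(t,A)$, where $A$ is a set of tokens with exactly
$F(s,t)$ tokens on each place $s$. It has the label $\ell(t)$, \emph{consumes}
$A$, and \emph{produces} the tokens $(x,s,i)$ with $1\le i\le F(t,s)$.

The empty set is a \emph{configuration}, and its \emph{cut} is the set of initial
tokens. If $A$ is contained in the cut of a configuration $Z$, then $x$ is
\emph{enabled} at $Z$, and $Z+x:=Z\cup\{x\}$ is a configuration. Its cut arises by
removing $A$ and adding the tokens produced by $x$. We only consider events that
occur in some configuration.
\end{definition}

\emph{Causality} $<$ is the transitive closure of ``$x$ produces a token that $y$
consumes''. We write $\past{x}=\{y\mid y<x\}$ and $\hist{x}=\past{x}+x$. Two
events are \emph{concurrent}, $x\smile y$, if they are distinct, causally
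unrelated, and occur in a common configuration. They are in \emph{immediate
conflict}, $x\ic y$, if they are distinct, are enabled at a common configuration,
and \emph{share a token}, meaning that both consume it. A configuration $C$
\emph{admits} $x$ if $x\notin C$ and $C\cup\hist{x}$ is a configuration. The
events, labels and configurations form the \emph{event structure} of the net.

We use the following standard facts without further mention.

\begin{observation}
A finite set of events is a configuration iff it is closed under causes and no
two of its events share a token, iff it is closed under causes and no two of its
events are in immediate conflict. If $x$ is enabled at $Z$, it is enabled at every
configuration between $\past{x}$ and $Z$. If $C$ admits $x$ and $y$, and $x\ic y$
or $x\smile y$, then both are enabled at $C\cup\past{x}\cup\past{y}$.
\end{observation}

\section{Causal Equivalences}\label{sec-equivalences}

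We work with two equivalences, one very fine and one very coarse among those that
observe causality, branching time and divergence.

The \emph{pomset} of a configuration is the isomorphism class of its visible
events with their labels and causal order. A configuration is \emph{stable} if it
enables no silent event. For a sequence $\sigma$ and a finite set $R$ of visible
actions, $\langle\sigma,R\rangle$ is a \emph{failure pair} if a firing sequence
with visible trace $\sigma$ leads to a stable configuration that enables no action
from $R$. A net \emph{diverges} if an infinite sequence of silent transitions can
fire from some reachable marking.

\begin{definition}
We write $N'\cong N$ if the event structures of $N'$ and $N$ are isomorphic. We
write $N'\approx_c N$ if the nets have the same pomsets and the same failure
pairs, and both or neither of them diverge.
\end{definition}

Clearly $\cong$ implies $\approx_c$.

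\begin{proposition}\label{pr-h}
Let $N$ be plain and one-safe. Then $N'\approx_c N$ iff there is a
label-preserving map $h$ from the visible events of $N'$ to the events of $N$ such
that:
\begin{enumerate}
\item[(H1)] for each configuration $Z$ of $N'$, $h$ is an order isomorphism from
the visible events of $Z$ onto a configuration $h(Z)$ of $N$;
\item[(H2)] $N'$ does not diverge;
\item[(H3)] if $Z$ is stable and $e$ is enabled at $h(Z)$, then some $v$ with
$h(v)=e$ is enabled at $Z$.
\end{enumerate}
\end{proposition}

\begin{proof}
A configuration of $N$ enables at most one event with a given label. So a sequence
of actions determines at most one sequence of events, and a labelled partial order
has at most one isomorphism onto a configuration of $N$.

Let $N'\approx_c N$. Then (H2) holds, and each $Z$ has exactly one isomorphism
$\varphi_Z$ from its visible events onto a configuration of $N$. By uniqueness
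$\varphi_Z$ extends $\varphi_X$ for $X\subseteq Z$, so
$h(v):=\varphi_{\hist{v}}(v)$ satisfies (H1). For (H3), let $\sigma$ be the visible
trace of some firing order of $Z$. In $N$ it leads only to $h(Z)$, so
$\langle\sigma,\{\ell(e)\}\rangle$ is not a failure pair. Hence some $v$ labelled
$\ell(e)$ is enabled at $Z$. Since $h(v)$ is enabled at $h(Z)$, it equals $e$.

Conversely, by (H1) $N$ can follow each firing sequence of $N'$. By (H2) and (H3)
$N'$ can follow each firing sequence of $N$ and end in a stable configuration. A
stable $Z$ enables the same actions as $h(Z)$. So pomsets and failure pairs agree.
\end{proof}

The pairs $(Z,h(Z))$, with the isomorphisms given by $h$, form a history
preserving bisimulation (see \cite{GG01}) in the branching sense. Indeed, a silent
step of $N'$ leaves $h(Z)$ unchanged and a visible one is matched at once. A step
of $N$ is matched after silent steps that leave $h(Z)$ unchanged. The relation is
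also hereditary, being closed under subconfigurations. So for plain one-safe $N$,
all equivalences between $\approx_c$ and branching hereditary history preserving
bisimilarity with explicit divergence allow the same implementations.

Given such an $h$, an \emph{offer} of $e$ is an event $v$ with $h(v)=e$. Then
$h(\past{v})=\past{e}$. For a configuration $C$ of $N$, an event $x$ of $N'$ is a
\emph{$C$-event} if $h(\hist{x})\subseteq C$.

\begin{lemma}\label{lem-basic}
Let $h$ be as in Proposition~\ref{pr-h}, $C$ a configuration of $N$, and $Z$ one
of $N'$.
\begin{enumerate}
\item[(a)] There is no infinite strictly increasing sequence of configurations of
$C$-events.
\item[(b)] If $h(Z)\subseteq C$, there is a stable $Y\supseteq Z$ with $h(Y)=C$.
\item[(c)] If $Z$ is stable and $Y\supseteq Z$ is a configuration, $Y\setminus Z$
contains no $h(Z)$-event.
\item[(d)] If $e=f$ or $e\ic f$, then offers of $e$ and $f$ that are enabled at $Z$
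share a token.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Such a sequence would have at most $|C|$ visible events, contradicting (H2).
(b) Alternate between (H2) and (H3).
(c) A minimal counterexample is enabled at $Z$. It is not silent, as $Z$ is
stable, and not visible, as $h$ is injective on $Y$.
(d) Otherwise both offers could be added to $Z$, contradicting (H1).
\end{proof}

\section{Distributed Systems}\label{sec-distributed}

\begin{definition}[\cite{GGS08,GGS12}]
A net is \emph{distributed} if its places and transitions can be given locations
so that each transition is co-located with all its preplaces, and concurrent
transitions are never co-located.
\end{definition}

An event inherits the location of its transition. The definition has two direct
consequences.

\begin{observation}\label{obs-loc}
In a distributed net, two events enabled at the same configuration are co-located
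iff they share a token. Hence the events of a configuration that lie at one
location are totally ordered by causality.
\end{observation}

\begin{observation}\label{obs-blocks}
A one-safe net is distributed if its transitions can be partitioned into blocks so
that different blocks have no preplace in common, while the members of each block
have a common preplace.
\end{observation}

In \cite{GGS12} a distributed net is turned into a composition of sequential
components, an \emph{LSGA net}, by adding a control place to each location, and
every LSGA net is shown to be distributed. By Observation~\ref{obs-loc} the control
places do not change the event structure. So our results hold for LSGA nets as
well.

\begin{lemma}\label{lem-exchange}
In a distributed net, let $x$ be enabled at $X$ and at $Y\supseteq X$. Then no
event of $Y\setminus X$ is co-located with $x$. Moreover, every event that is
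enabled at $X$ and co-located with $x$ is enabled at $Y$.
\end{lemma}

\begin{proof}
Each event of $Y\setminus X$ is concurrent with $x$, so it lies at another
location. It therefore consumes no token at the location of $x$.
\end{proof}

\begin{definition}
A net is \emph{withdrawal-free} if no reachable marking enables a silent and a
visible transition with a common preplace.
\end{definition}

Nets without silent transitions are withdrawal-free. The conflict replicating
implementation of \cite{GGS12} in general is not, since one of its components may
take over an enabled action from another.

\section{Causally Distributable Systems}\label{sec-distributable}

This section states our results. The longer proofs follow in
Sections~\ref{sec-method}--\ref{sec-undecidable}.

\begin{definition}
A plain one-safe net $N$ is \emph{causally distributable} if $N'\approx_c N$ for
some distributed net $N'$. An \emph{unfolded} \M\ of $N$ is a sequence of events
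with
\[ e_0\ic e_1\ic\cdots\ic e_n \qquad\text{and}\qquad e_0\smile e_n . \]
\end{definition}

A \emph{fully reachable pure} \M\ \cite{GGS12} consists of three transitions
enabled at one reachable marking, such that the middle one shares a preplace with
each of the others, while those two share none. A one-safe net has one iff it has
an unfolded \M\ with $n=2$.

\begin{theorem}\label{thm-char}
For a plain one-safe net $N$ the following are equivalent.
\begin{enumerate}
\item $N$ has no unfolded \M.
\item $N'\cong N$ for some distributed one-safe net $N'$ without silent
transitions.
\item $N'\approx_c N$ for some distributed withdrawal-free net $N'$.
\end{enumerate}
\end{theorem}

\begin{proof}
That 2 implies 3 is clear, and that 3 implies 1 is shown in
Section~\ref{sec-method}. Assume 1, and call the classes of the equivalence
generated by $\ic$ \emph{cells}.

No cell contains concurrent events. Nor does it contain events $a<c$. For if $a<c$
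lie in one cell and $c\ic c'$, then $a$ and $c'$ are distinct members of the
configuration $\past{c}\cup\hist{c'}$, in which $c'$ is maximal. They are not
concurrent, so $a<c'$. Following a chain from $c$ to $a$ would give $a<a$. Hence a
configuration has at most one event in each cell. Conversely, a finite set with
this property that is closed under causes contains no immediate conflict, so it is
a configuration.

Let the transitions of $N'$ be the events of $N$, with their labels. For each cell
take a marked place that is a preplace of all its members. For each pair $e<f$
take an unmarked place from $e$ to $f$. Every transition fires at most once, and
by the above $N'$ has the same configurations as $N$. It is one-safe, and it is
distributed by Observation~\ref{obs-blocks}, with the cells as blocks.
\end{proof}

The transitions of an unfolded \M\ form a \emph{long} \M\ in the sense of
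\cite{GGS12}: neighbours are in conflict at some reachable marking, and the two
ends are concurrent. So every plain one-safe net without a long \M\ is causally
distributable. For finite nets this sufficient condition is decidable.

Some unfolded \M s defeat all implementations, including those that withdraw.

\begin{definition}
For an unfolded \M\ $e_0,\dots,e_n$ let $I_i=\past{e_i}\cap\past{e_{i+1}}$. It is
\emph{anchored} if $I_0$ admits every $e_i$, and every $I_i$ admits $e_0$ and $e_1$.
\end{definition}

\begin{theorem}\label{thm-anchored}
A plain one-safe net with an anchored unfolded \M\ is not causally distributable.
\end{theorem}

An unfolded \M\ is anchored if $n=2$, and also if all $I_i$ are empty. The latter
holds for the chain $a,b,c,d$ in the example net of \cite[Section~5.2]{GGS12}. That
net has no fully reachable pure \M. So the implementation given there cannot be
replaced by any other that preserves causality.

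The anchoring condition cannot be dropped. A \emph{prefix} of an event structure
is its restriction to a set of events that is closed under causes.

\begin{theorem}\label{thm-compact}
There are finite plain one-safe nets $P$ and $P_1,P_2,\dots$ such that:
\begin{enumerate}
\item[(a)] up to labels, the event structures of the $P_k$ are increasing finite
prefixes of that of $P$, and they exhaust it;
\item[(b)] each $P_k$ has an unfolded \M, yet is causally distributable, by a
finite one-safe net;
\item[(c)] $P$ is not causally distributable.
\end{enumerate}
\end{theorem}

Call a finite set of events, with the causality, concurrency and immediate
conflict relations among them, a \emph{pattern}. Each pattern of $P$ occurs in some
$P_k$, which gives the following.

\begin{corollary}
There is no family of patterns, computable or not, whose absence characterises the
causally distributable finite plain one-safe nets.
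\end{corollary}

We come to the main result. By a \emph{machine} we mean a deterministic
two-counter machine, started with empty counters. Its halting states are
\emph{accept} and \emph{reject}, and its initial state is neither of these.

\begin{theorem}\label{thm-main}
From a machine $\A$ one can compute a finite plain one-safe net $N_\A$, without a
fully reachable pure \M, such that:
\begin{enumerate}
\item[(a)] if $\A$ accepts, $N_\A$ is not causally distributable;
\item[(b)] if $\A$ does not accept, $N_\A$ has no unfolded \M;
\item[(c)] if $\A$ rejects, $N'\cong N_\A$ for some finite distributed one-safe
net $N'$ without silent transitions.
\end{enumerate}
\end{theorem}

Two-counter machines simulate Turing machines \cite{Mi67}, so no decidable set
contains all rejecting machines and no accepting one. Parts (a) and (c) therefore
yield:

\begin{corollary}\label{cor-undecidable}
Let $\approx$ be any equivalence between $\cong$ and $\approx_c$, and let
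$\mathcal{C}$ be any class of nets that contains the finite one-safe nets without
silent transitions. It is undecidable whether a given finite plain one-safe net is
$\approx$-equivalent to a distributed net in $\mathcal{C}$. This remains so for
nets without a fully reachable pure \M.
\end{corollary}

The implementation in Theorem~\ref{thm-char} is infinite when $N$ has infinitely
many events. It cannot always be replaced by a finite one-safe net.

\begin{corollary}
For finite plain one-safe nets, the conditions of Theorem~\ref{thm-char} are
$\Pi^0_1$-complete. Some such net satisfies them, but is not $\approx_c$-equivalent
to any finite distributed one-safe net.
\end{corollary}

\begin{proof}
Unfolded \M s can be enumerated, and hardness follows from
Theorem~\ref{thm-main}(a,b). For finite one-safe nets, being distributed,
divergence and equality of failure pairs can be decided on the marking graphs.
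Equality of the sets of pomsets is decidable as well, also in the presence of
silent transitions \cite{JM96}. So the nets with a finite distributed one-safe
implementation are recursively enumerable. If these included $N_\A$ for all
non-accepting $\A$, non-acceptance would be recursively enumerable.
\end{proof}

\section{Locating Offers}\label{sec-method}

In this section $N$ is plain and one-safe, $N'\approx_c N$ is distributed, and $h$
is given by Proposition~\ref{pr-h}. An offer is \emph{above} a configuration $X$ if
it is enabled at some configuration containing $X$. Such an offer $v$ is then
enabled at $X\cup\past{v}$.

\begin{definition}
An event $r$ \emph{withdraws} an offer $v$ of $e$ \emph{at} $X$ if $r$ and $v$ are
enabled at $X$ and share a token, and $e$ is still enabled at $h(X+r)$.
\end{definition}

Suppose that $v$ is enabled at $X$ but not at $Y\supseteq X$, while $h(v)$ is
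enabled at $h(Y)$. Adding the events of $Y\setminus X$ one at a time, we then meet
one that withdraws $v$. Our first lemma says that such an event can depend only on
causes that $e$ shares with all its rivals.

\begin{lemma}\label{lem-withdraw}
Let $r$ withdraw an offer $v$ of $e$. Then $r$ is silent, and it is a
$\past{f}$-event for $f=e$ and for every $f$ with $f\ic e$.
\end{lemma}

\begin{proof}
We may assume that the withdrawal happens at $X=\past{r}\cup\past{v}$. Let $f=e$ or
$f\ic e$, and suppose that $h(X+r)$ admits $f$. Extend $X+r$ to a configuration $Y$
that enables an offer $w$ of $f$. We show that $r<w$.

If not, $r$ and $w$ are both enabled at $X'=X\cup\past{w}$. By
Lemma~\ref{lem-exchange}, $v$ is enabled at $X'$ too. By Lemma~\ref{lem-basic}(d),
$w$ is co-located with $v$, and hence with $r$. But $w$ is enabled at $X'$ and at
$Y$, and $r\in Y\setminus X'$. This contradicts Lemma~\ref{lem-exchange}.

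Taking $f=e$, we find that $r$ is a $\past{e}$-event. Thus
$h(X+r)=\past{e}=h(X)$, so $r$ is silent. As $\past{e}$ admits every $f\ic e$, the
argument applies to those $f$ as well.
\end{proof}

In particular, no offer is ever withdrawn if $N'$ is withdrawal-free.

\begin{lemma}\label{lem-reserve}
Suppose that all offers of $e$ above $Z_0$ lie at the location $\lambda$. If
$Z\supseteq Z_0$ and $h(Z)$ admits $e$, then every event of $Z$ at $\lambda$ is a
$\past{e}$-event.
\end{lemma}

\begin{proof}
Extend $Z$ until an offer $v$ of $e$ is enabled. It lies at $\lambda$, so by
Observation~\ref{obs-loc} every event of $Z$ at $\lambda$ is a cause of $v$.
\end{proof}

The next lemma is the core of the method. In the absence of withdrawals, the
location of a connected set of conflicts is fixed once their common causes have
occurred and the implementation has come to rest.

\begin{lemma}\label{lem-agree}
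Let $K$ be a finite nonempty set of events of $N$ that is connected by $\ic$, and
let $Z_0$ be stable with $h(Z_0)=\bigcap_{e\in K}\past{e}$. Suppose that no offer of
an event in $K$ is withdrawn at a configuration containing $Z_0$. Then all offers
of events in $K$ above $Z_0$ lie at one location.
\end{lemma}

\begin{proof}
All configurations of $N'$ in this proof contain $Z_0$. Let $\Val(X,e)$ be the set
of locations of the offers of $e$ above $X$. It can only shrink as $X$ grows, and
it is nonempty if $h(X)$ admits $e$. For $e,f\in K$ we have
\begin{equation}\label{eq-val}
\Val(X,e)=\Val(X,f)\qquad\text{if } e\ic f\text{ and }
h(X)\subseteq\past{e}\cup\past{f}.
\end{equation}
To see this, take an offer $v$ of $e$ above $X$, and extend $X\cup\past{v}$ to a
stable $Y$ with $h(Y)=\past{e}\cup\past{f}$. As $v$ is not withdrawn, it is enabled
at $Y$, together with an offer of $f$. The two are co-located by
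Lemma~\ref{lem-basic}(d). The other inclusion is symmetric.

Let $L\subseteq K$ be nonempty and connected, and let
$B=\bigcap_{e\in L}\past{e}$. If $h(X)\subseteq B$, then by (\ref{eq-val}) the set
$\Val(X,e)$ is the same for all $e\in L$. We denote it by $\Val(X)$. Call $X$
\emph{$B$-complete} if it is stable and $h(X)=B$. By induction on $|L|$ we show:
\begin{enumerate}
\item[(A)] if $X$ is $B$-complete, then $\Val(X)$ is a singleton;
\item[(B)] if $h(X)\subseteq B$ and $\lambda\in\Val(X)$, then $\lambda\in\Val(V)$
for some $B$-complete $V\supseteq X$.
\end{enumerate}
The lemma is (A) for $L=K$.

Let $L=\{e\}$. If $X$ is $\past{e}$-complete, every offer of $e$ above $X$ is
enabled at $X$, by Lemma~\ref{lem-basic}(c). So (A) follows from
Lemma~\ref{lem-basic}(d). For (B), take an offer $v$ at $\lambda$ above $X$ and
extend $X\cup\past{v}$ to a $\past{e}$-complete configuration. It still enables $v$.

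Now assume (A) and (B) for $L$. Let $g\in K$ be in immediate conflict with a member
of $L$, and put $B'=B\cap\past{g}$. By (\ref{eq-val}), $\Val(X,g)=\Val(X)$ whenever
$h(X)\subseteq B$. We first show:
\begin{enumerate}
\item[$(*)$] Let $h(X)\subseteq B$, and let $x,y$ be co-located $B$-events enabled
at $X$. If $x$ is not a $B'$-event, then $\Val(X+x)\subseteq\Val(X+y)$.
\end{enumerate}
Let $w$ be an offer of $g$ above $X+x$. Since $x$ is not a $\past{g}$-event,
$x\notin\past{w}$. So $X'=X\cup\past{w}$ enables $x$, and $w$ is enabled at $X'$
and at $X'+x$. By Lemma~\ref{lem-exchange}, $y$ is enabled at $X'$, and $w$ is not
co-located with $x$ and $y$. Hence $w$ is enabled at $X'+y$, which proves $(*)$.

\emph{(A) for $L\cup\{g\}$.} Suppose that $U$ is $B'$-complete and $|\Val(U)|>1$.
By Lemma~\ref{lem-basic}(a) there is a maximal $X\supseteq U$ with
$h(X)\subseteq B$ and $|\Val(X)|>1$. By (A) for $L$ it is not $B$-complete. So, by
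(B) for $L$, each member of $\Val(X)$ lies in $\Val(X+x)$ for some $B$-event $x$
enabled at $X$. By maximality these sets are singletons. Choose $x$ and $y$ for
which they differ. If $x$ and $y$ were not co-located, $X+x+y$ would be a
configuration, and the nonempty set $\Val(X+x+y)$ would be contained in both
singletons. So they are co-located. By Lemma~\ref{lem-basic}(c), applied to $U$,
$x$ is not a $B'$-event. This contradicts $(*)$.

\emph{(B) for $L\cup\{g\}$.} Given $X$ and $\lambda$, choose a maximal
$U\supseteq X$ with $h(U)\subseteq B'$ and $\lambda\in\Val(U)$. Suppose that $U$ is
not $B'$-complete. By Lemma~\ref{lem-basic}(b), some $B'$-event $y$ is enabled at
$U$. By (B) for $L$, there is a $B$-complete $V\supseteq U$ with
$\lambda\in\Val(V)$. The $B'$-events of $V$ form a configuration between $U$ and
$V$, which by maximality equals $U$. So $y\notin V$, and by
Lemma~\ref{lem-basic}(c) $y$ is not enabled at $V$. Add the events of
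$V\setminus U$ one at a time. Let $x$ be the first that shares a token with $y$,
and let $W$ be the configuration just before it. Since $x$ is not a $B'$-event,
$(*)$ gives
\[ \lambda\in\Val(V)\subseteq\Val(W+x)\subseteq\Val(W+y)\subseteq\Val(U+y). \]
This contradicts the maximality of $U$.
\end{proof}

For a single conflict, the assumption on withdrawals always holds.

\begin{lemma}\label{lem-edge}
Let $e\ic f$, and let $Z_0$ be stable with $h(Z_0)=\past{e}\cap\past{f}$. Then all
offers of $e$ and $f$ above $Z_0$ lie at one location.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem-withdraw}, an event that withdraws an offer of $e$ or $f$ is an
$h(Z_0)$-event. By Lemma~\ref{lem-basic}(c), no such event is enabled at a
configuration containing $Z_0$. So Lemma~\ref{lem-agree} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-char}, 3 implies 1]
Let $N'$ be withdrawal-free, and suppose that $e_0,\dots,e_n$ is an unfolded \M.
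Take a stable $Z_0$ with $h(Z_0)=\bigcap_i\past{e_i}$. By Lemma~\ref{lem-agree},
all offers of the $e_i$ above $Z_0$ lie at one location. Let $v$ be such an offer of
$e_n$. Then $h(Z_0\cup\hist{v})=\hist{e_n}$ admits $e_0$. Lemma~\ref{lem-reserve}
gives $e_n<e_0$, contradicting $e_0\smile e_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-anchored}]
Suppose that $N$ has both an implementation $N'$ as above and an anchored unfolded
\M\ $e_0,\dots,e_n$. Take a stable $Z_0$ with $h(Z_0)=I_0$. By Lemma~\ref{lem-edge},
all offers of $e_0$ and $e_1$ above $Z_0$ lie at one location $\lambda$. We show by
induction that each $e_i$ has an offer $v_i$ above $Z_0$ at $\lambda$. For $i=0$
this is clear.

Given $v_i$, extend $Z_0\cup\past{v_i}$ to a stable $Y$ with
$h(Y)=I_0\cup\past{e_i}\cup\past{e_{i+1}}$. This configuration of $N$ enables $e_i$
and $e_{i+1}$. Suppose that $v_i$ is withdrawn on the way, by $r$. Then $r$ lies at
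$\lambda$, and it is an $I_i$-event by Lemma~\ref{lem-withdraw}. So
$h(Z_0\cup\hist{r})\subseteq I_0\cup I_i$ admits $e_0$ and $e_1$. By
Lemma~\ref{lem-reserve}, applied to both, $r$ is an $I_0$-event. As $r\notin Z_0$,
this contradicts Lemma~\ref{lem-basic}(c). Hence $v_i$ is enabled at $Y$. So is an
offer $v_{i+1}$ of $e_{i+1}$, which lies at $\lambda$ by Lemma~\ref{lem-basic}(d).

Finally, $h(Z_0\cup\hist{v_n})=I_0\cup\hist{e_n}$ admits $e_0$.
Lemma~\ref{lem-reserve} again gives the contradiction $e_n<e_0$.
\end{proof}

\section{The Power of Withdrawal}\label{sec-withdrawal}

We now prove Theorem~\ref{thm-compact}. The net $P$ has five \emph{choices}
$\s q|\n q$, $\s r|\n r$, $\s z|\n z$, $\s x|\n x$ and $\s s|\n s$. A choice consists
of a marked place and two transitions that have it as their only preplace. Each of
these ten transitions has one postplace of its own, which we denote by the same
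letter. There is one more marked place $\s m$, and there are seven more
transitions, with the following preplaces.
\[
\begin{array}{c|c|c|c|c|c|c}
\s a&\s b&\s c&\s d&\s e&\s f&\s g\\ \hline
\s m,\n x,\s s&\s m,\n x,\n r&\s m,\n s,\n q&\s m,\s x,\n r&
\s m,\s x,\s s,\s z&\s m,\s x,\s q,\s r&\s q,\s r,\n z
\end{array}
\]
Only $\s a$ has postplaces. It refills $\s m$ and the marked places of the choices
$\s x|\n x$ and $\s s|\n s$, and so starts a new \emph{round}. The net is one-safe.

The transitions $\s g$, $\s q,\n q,\s r,\n r,\s z,\n z$ have one event each. Every
other transition has one event in each round $n\ge1$, written with the index $n$.
For $n>1$, the events of round $n$ have $\s a_{n-1}$ as a cause. Apart from those
within the choices, the immediate conflicts are
\[ \s a_n\ic\s b_n\ic\s c_n\ic\s d_n\ic\s e_n\ic\s f_n\ic\s g. \]
Indeed, any two of these seven events that are not neighbours need opposite
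outcomes of a choice, except for $\s a_n$ and $\s g$, which are concurrent. So this
sequence is an unfolded \M.

Let $P_k$ be the plain net that has separate places and transitions for each of the
rounds $1,\dots,k$, and ends after round $k$. Its event structure is the
corresponding prefix of that of $P$. This gives (a), and the first half of (b).

\subsection{An implementation of each unrolling}

The idea is as follows. After $\s q$ and $\s r$, the implementation guesses a round
$j$ by passing a door, and offers $\s g$ at a site reserved for that round. The
rounds shut the doors that would be wrong. A race then decides whether $\s g$ stays
at this site or moves to a neutral one.

Let $n$ range over $1,\dots,k$ and $j$ over $1,\dots,k+1$. The implementation has
marked places, called \emph{keys}, which are never refilled. These are
$\s{door}_j$, $\s{site}_j$, $\s{site}_0$, $\s{home}_n$, $\s{lock}$, $\s{race}$, and
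one key for each choice of $P_k$. Every transition takes exactly one key, so it
fires at most once. In addition it may \emph{wait for} some $u$. This means that
it has a private preplace filled by $u$ or, if $u$ is an event of $P_k$, by every
copy of $u$. The silent transitions are:
\[
\begin{array}{lll|lll}
&\text{key}&\text{waits for}&&\text{key}&\text{waits for}\\ \hline
\s{pass}_j&\s{door}_j&\s q,\ \s r&\s{shut}_n&\s{door}_n&\n x_n\\
\s{pick}_j&\s{lock}&\s{pass}_j&\s{move}_n&\s{home}_n&\s{shut}_n\\
\s{win}_j&\s{race}&\s{pick}_j&\s{shut}_{n,j}\ (j>n)&\s{door}_j&\s x_n\\
\s{quit}_j&\s{site}_j&\s{win}_j&\s{win}'_n&\s{race}&
 \s{shut}_j\ (j<n),\ \s{shut}_{n,j}\ (j>n)\\
&&&\s{quit}'_n&\s{site}_0&\s{win}'_n
\end{array}
\]
The visible transitions are \emph{copies} of the events of $P_k$. A copy of $u$ has
the label of $u$ and waits for all events in $\past{u}$. An event of a choice has
one copy, which takes the key of that choice. The other copies are listed below by
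their key, followed in brackets by the silent transition they wait for, if any.
\[
\begin{array}{ll@{\qquad\quad}ll}
\s a_n:&\s{home}_n;\quad\s{site}_n\,[\s{move}_n]&
\s e_n:&\s{site}_0;\quad\s{site}_n\,[\s{quit}'_n]\\
\s b_n:&\s{site}_n\,[\s{move}_n]&
\s f_n:&\s{site}_n\,[\s{quit}'_n];\quad\s{site}_0\,[\s{quit}_j]\ \text{ for each }j\\
\s c_n:&\s{site}_n&
\s g:&\s{site}_j\,[\s{pick}_j];\quad\s{site}_0\,[\s{quit}_j]\ \text{ for each }j\\
\s d_n:&\s{site}_n\,[\s{quit}'_n]
\end{array}
\]
Among the events that are waited for, only the $\s a_n$ have two copies, and these
exclude each other through $\s{home}_n$. So the net is one-safe. It is distributed
by Observation~\ref{obs-blocks}, with one block for each key. Let $h$ map each
occurrence of a copy of $u$ to $u$. Condition (H2) is clear.

\paragraph{Condition (H1).}
Keys create no causal dependencies. The visible causes of $\s{move}_n$ form
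$\hist{\n x_n}$, those of $\s{quit}'_n$ form $\hist{\s x_n}$, and those of
$\s{pick}_j$ and $\s{quit}_j$ are $\s q$ and $\s r$. So the visible causes of a copy
of $u$ are exactly copies of the events in $\past{u}$. It remains to show that two
different copies cannot both fire if their events are equal or in immediate
conflict.

For the choices, and for $\s b_n\ic\s c_n\ic\s d_n$, the copies take the same key.
One copy of $\s a_n$ takes the same key as $\s b_n$, and the other one excludes
$\s{move}_n$. A copy of $\s d_n$, $\s e_n$, $\s f_n$ or $\s g$ is of one of three
kinds: (i) it takes $\s{site}_0$, (ii) it waits for some $\s{quit}'_n$, or (iii) it
is the copy of $\s g$ at some $\s{site}_j$. Any two of these copies exclude each
other:
\begin{itemize}
\item (i) excludes (i) and (ii) through $\s{site}_0$.
\item (ii) excludes (ii) through $\s{site}_n$ or $\s{race}$, and (iii) excludes
(iii) through $\s{lock}$.
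\item (iii) excludes (ii) through $\s{site}_j$ if $j=n$, and through $\s{door}_j$
otherwise.
\item (iii) excludes a copy waiting for $\s{quit}_i$ through $\s{site}_j$ if $i=j$,
and through $\s{lock}$ otherwise. It excludes the remaining copies of kind (i),
those of the $\s e_n$, through the choice $\s z|\n z$.
\end{itemize}

\paragraph{Condition (H3).}
Let $Z$ be stable and $u$ enabled at $h(Z)$. The events of the choices pose no
problem. If $u$ is one of $\s a_n,\dots,\s f_n$, then $\n x_i$ has occurred for all
$i<n$, while neither $\s a_n$ nor any event of $\s b,\dots,\s f$ has occurred. So
$\s{site}_n$ can have been taken only by $\s{quit}_n$ or $\s g$, and $\s{site}_0$
only by $\s{quit}'_n$ or $\s g$.
\begin{itemize}
\item Let $u$ be $\s b_n$, $\s c_n$ or $\s d_n$. Then $\s q$ or $\s r$ has not
occurred, so no door has been passed and $\s{site}_n$ is marked. If $u=\s b_n$,
then $\s{shut}_n$ and $\s{move}_n$ have fired, by stability. If $u=\s d_n$, then all
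doors but the $n$th have been shut, and $\s{win}'_n$ and $\s{quit}'_n$ have fired.
\item Let $u=\s a_n$. Either $\s{home}_n$ is marked, or $\s{move}_n$ has fired. In
the latter case $\s{pass}_n$ has not fired, so $\s{site}_n$ is marked.
\item Let $u=\s e_n$. Then $\s g$ has not occurred. Either $\s{site}_0$ is marked,
or $\s{quit}'_n$ has fired. In the latter case $\s{win}_n$ has not fired, so
$\s{site}_n$ is marked.
\item Let $u$ be $\s f_n$ or $\s g$. Then $\s q$ and $\s r$ have occurred, and no
event of $\s b,\dots,\s g$ has. Let $i\le k+1$ be least with $\n x_i\notin h(Z)$.
Door $i$ has not been shut, so it has been passed, and exactly one $\s{pick}_j$ has
fired. As $\s{pass}_j$ has fired, no copy of $\s a_j$ has taken $\s{site}_j$. If
$\s{win}_j$ has fired, so has $\s{quit}_j$, and $\s{site}_0$ is marked. Otherwise
some $\s{win}'_l$ has fired. It needs all doors but the $l$th to be shut, so $l=j$.
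Then $\s{quit}'_j$ has fired and $\s{site}_j$ is marked. If $u=\s f_n$, then
moreover $n=j$.
\end{itemize}
In each case a copy of $u$ is enabled. By Proposition~\ref{pr-h}, this proves (b).

\subsection{The net itself has no implementation}

The implementation of $P_k$ uses $k+1$ doors. We show that one of $P$ would have to
try infinitely many.

Suppose that $N'\approx_c P$ is distributed, with $h$ as in Proposition~\ref{pr-h}.
By Lemma~\ref{lem-basic}(b) we can choose stable configurations $A_0$ and, for
$n\ge1$,
\[ A_{n-1}\subseteq\bar X_n\subseteq A_n\qquad\text{and}\qquad
A_{n-1}\subseteq X_n, \]
with $h(A_0)=\emptyset$, $h(\bar X_n)=\hist{\n x_n}$, $h(A_n)=\hist{\s a_n}$ and
$h(X_n)=\hist{\s x_n}$.

\begin{claim}\label{cl-sites}
There are pairwise different locations $\lambda_1,\lambda_2,\dots$ such that every
stable $Z\supseteq X_n$ with $h(Z)=\hist{\s x_n}\cup\past{\s g}$ enables an offer of
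$\s g$ at $\lambda_n$.
\end{claim}

\begin{proof}
We apply Lemma~\ref{lem-edge} to five conflicts. The common causes of
$\s b_n\ic\s c_n$, and those of $\s c_n\ic\s d_n$, form $h(A_{n-1})$. So all offers
of these three events above $A_{n-1}$ lie at one location $\lambda_n$. The common
causes of $\s a_n\ic\s b_n$ form $h(\bar X_n)$. So all offers of $\s a_n$ above
$\bar X_n$ lie at $\lambda_n$, and $A_n$ contains one of them. The common causes of
$\s d_n\ic\s e_n$, and those of $\s e_n\ic\s f_n$, form $h(X_n)$. So all offers of
$\s f_n$ above $X_n$ lie at $\lambda_n$.

A configuration $Z$ as in the claim enables offers of $\s f_n$ and $\s g$. By
Lemma~\ref{lem-basic}(d), the latter lies at $\lambda_n$. For $m<n$, $Z$ contains an
offer of $\s a_m$ at $\lambda_m$, which is concurrent with that offer of $\s g$.
Hence $\lambda_m\neq\lambda_n$.
\end{proof}

Call a configuration $W\supseteq A_0$ \emph{good} if $h(W)\subseteq\past{\s g}$ and
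$W\cup X_n$ is a configuration for infinitely many $n$. As $A_0$ is good, there is
a maximal good $W$, by Lemma~\ref{lem-basic}(a).

For each of these $n$, extend $W\cup X_n$ to a configuration as in
Claim~\ref{cl-sites}. It enables an offer $v_n$ of $\s g$ at $\lambda_n$. By
Lemma~\ref{lem-basic}(d), at most one $v_n$ is enabled at $W$. For the other $n$,
let $u_n$ be minimal in $\past{v_n}\setminus W$. This is a $\past{\s g}$-event
enabled at $W$. It is not in $X_n$, since otherwise it would be an
$\emptyset$-event, and thus in $A_0$ by Lemma~\ref{lem-basic}(c). So $u_n$ is also
enabled at $W\cup X_n$.

If the $u_n$ occupied infinitely many locations, infinitely many of them could be
added to $W$ one after another, contradicting Lemma~\ref{lem-basic}(a). So there
are infinitely many $n$ for which the $u_n$ are co-located. Let $u$ be one of these
events. By Lemma~\ref{lem-exchange}, $u$ is enabled at $W\cup X_n$ for all those
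$n$. Then $W+u$ is good, contradicting maximality. This proves (c), and with it
Theorem~\ref{thm-compact}.\qed

\section{The Undecidability Proof}\label{sec-undecidable}

To prove Theorem~\ref{thm-main}, we represent a computation of $\A$ by a chain of
immediate conflicts. No single run of the net performs the computation. Each run
contains at most two events of the chain.

\subsection{Counters}

Consider the infinite net with places $p_n,p'_n$ and transitions
$\s{go}_n,\s{stop}_n$ for $n\in\N$. Both $\s{go}_n$ and $\s{stop}_n$ have the
preplaces $p_n$ and $p'_n$, and $\s{go}_n$ has the postplaces $p_{n+2}$ and
$p'_{n+3}$. Initially $p_0,p_1,p'_0,p'_1,p'_2$ are marked. Each transition has
exactly one event. By induction,
\[ \past{\s{go}_n}=\past{\s{stop}_n}=\{\s{go}_i\mid 0\le i\le n-2\}, \]
and the only immediate conflicts are $\s{go}_n\ic\s{stop}_n$. Hence
\begin{equation}\label{eq-near}
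\hist{\s{stop}_n}\cup\hist{\s{stop}_m}\text{ is a configuration}
\iff |n-m|\le1 .
\end{equation}
For $k\ge1$ define $\kappa_k(n)=n$ if $n<k+5$, and $\kappa_k(n)=\kappa_k(n-5)$
otherwise. Then $\kappa_k(n)\equiv n\pmod 5$. A value $n<k$ is the image of $n$
alone, and $\kappa_k(n)$ determines $\kappa_k(n+1)$. Let $C_k$ be the finite net
obtained by identifying indices with the same image under $\kappa_k$.

\begin{claim}\label{cl-counter}
$C_k$ is one-safe and has the event structure described above, with the events of
index $n$ belonging to the transitions of index $\kappa_k(n)$. Each of its
$\s{stop}$ transitions fires at most once in a run.
\end{claim}

\begin{proof}
Consider a reachable marking of the infinite net. If a place of index $n$ is
marked, $\s{go}_n$ has not occurred. A token of index $m\ge n+5$ would have been
produced by $\s{go}_{m-2}$ or $\s{go}_{m-3}$, both of which have $\s{go}_n$ as a
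cause. So the indices of the marked places differ by at most $4$, and $\kappa_k$ is
injective on them. Thus the image of the marking in $C_k$ is one-safe, and the
enabled transitions of the two markings correspond bijectively. The first
statement follows by induction on firing sequences, and the second by
(\ref{eq-near}).
\end{proof}

\subsection{The net of a machine}

A step of $\A$ changes each counter by at most $1$. It depends only on the state
and on which counters are zero. We add a third counter that is incremented in every
step. A \emph{point} is a tuple $\gamma=(q,n_1,n_2,n_3)$ of a state and three
counter values, and $\gamma_0$ is the initial point. Two points are \emph{adjacent}
if one is the successor of the other. They are \emph{near} if corresponding
counters differ by at most $1$.

The \emph{$k$-type} of $\gamma$ is $(q,\kappa_k(n_1),\kappa_k(n_2),\kappa_k(n_3))$,
and its \emph{type} is its $1$-type. Two types are \emph{linked} if they are the
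types of two adjacent points. This relation is computable, since it suffices to
inspect the steps from points with counters up to $6$. It is irreflexive because of
the third counter. No point other than $\gamma_0$ has the type of $\gamma_0$.

\begin{claim}\label{cl-types}
Near points of the same type are equal. Two points are adjacent iff they are near
and have linked types.
\end{claim}

\begin{proof}
The first statement holds because types determine the counters modulo $5$. Adjacent
points are clearly near and have linked types. Conversely, let $\gamma$ and
$\gamma'$ be near, and let some point of the type of $\gamma$ have a successor of
the type of $\gamma'$. Then $\gamma$ executes the same instruction. So its
successor has the state of $\gamma'$, and counters congruent to those of $\gamma'$
modulo $5$. Both points are near $\gamma$, so they are equal.
\end{proof}

Let $\Theta$ consist of all types and two further symbols $\alpha$ and $\beta$. We
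link $\alpha$ with $\beta$, and $\beta$ with the type of $\gamma_0$. Two different
members of $\Theta$ are \emph{exclusive} unless they are linked, or one is $\alpha$
and the other is an accepting type. The plain net $N_\A$ consists of:
\begin{itemize}
\item three disjoint copies of $C_1$, one for each counter;
\item for each exclusive pair $\{\theta,\theta'\}$, a marked place with two
posttransitions $\s{sel}(\theta,\theta')$ and $\s{sel}(\theta',\theta)$;
\item for each $\theta\in\Theta$, a transition $t_\theta$ without postplaces;
\item for each linked pair $\{\theta,\theta'\}$, a marked \emph{link place} with the
posttransitions $t_\theta$ and $t_{\theta'}$.
\end{itemize}
Moreover, $t_\theta$ has a private preplace filled by $\s{sel}(\theta,\theta')$ for
each $\theta'$ exclusive with $\theta$. If $\theta=(q,i_1,i_2,i_3)$, it also has for
$j=1,2,3$ a private preplace filled by the transition $\s{stop}_{i_j}$ of counter
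$j$. By Claim~\ref{cl-counter} the net is one-safe.

The transitions $t_\alpha$ and $t_\beta$ have one event each, $u_\alpha$ and
$u_\beta$. For a type $\theta$, the transition $t_\theta$ has one event $u_\gamma$
for each point $\gamma=(q,n_1,n_2,n_3)$ of that type. The causes of $u_\gamma$ are
the selections $\s{sel}(\theta,\cdot)$ and, in each counter $j$, the events of
$\hist{\s{stop}_{n_j}}$. We call $u_\alpha$, $u_\beta$ and the $u_\gamma$ the
\emph{final} events. They are causes of no event.

\begin{claim}\label{cl-final}
Two different final events are enabled at a common configuration in exactly the
following cases:
\begin{enumerate}
\item $u_\alpha$ and $u_\beta$; $u_\beta$ and $u_{\gamma_0}$; $u_\gamma$ and
$u_{\gamma'}$ for adjacent $\gamma,\gamma'$. These pairs are in immediate conflict.
\item $u_\alpha$ and $u_\gamma$ for accepting $\gamma$. These pairs are concurrent.
\end{enumerate}
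\end{claim}

\begin{proof}
By (\ref{eq-near}), the causes of two final events form a configuration iff their
members of $\Theta$ are not exclusive and their points, if both have one, are near.
By Claim~\ref{cl-types} this leaves the listed pairs. Those in the first case share
a link place, and those in the second share no preplace.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
The only other immediate conflicts of $N_\A$ are the isolated pairs in the counters
and the selections. So by Claim~\ref{cl-final}, an unfolded \M\ joins $u_\alpha$ to
some $u_\gamma$ with $\gamma$ accepting, and it passes through $u_\beta$ and
$u_{\gamma_0}$. It has at least four events, so $N_\A$ has no fully reachable pure
\M.

Let $\Gamma$ be the set of points connected to $\gamma_0$ by adjacency. As $\A$ is
deterministic, the run from any point of $\Gamma$ merges with the run from
$\gamma_0$. So $\Gamma$ contains an accepting point only if $\A$ accepts. This
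proves (b).

For (a), let $\gamma_0,\dots,\gamma_m$ be the accepting run. Then
$u_\alpha,u_\beta,u_{\gamma_0},\dots,u_{\gamma_m}$ is an unfolded \M. Neighbours in
it belong to different members of $\Theta$, so they have no selection as a common
cause. Hence each $I_i$ consists of counter events. The causes of $u_\alpha$ and
$u_\beta$ are selections only. So $I_0$ is empty, and each $I_i$ admits $u_\alpha$
and $u_\beta$. The unfolded \M\ is therefore anchored, and
Theorem~\ref{thm-anchored} applies.

For (c), let $\A$ reject after $m$ steps. Every point of $\Gamma$ runs into the same
rejecting point, and because of the third counter it does so within $m$ steps. So
$\Gamma$ is finite. Choose $k$ larger than all counter values in $\Gamma$. Then a
point of $\Gamma$ shares its $k$-type with no other point. We change $N_\A$ into a
net $N'$ as follows.
\begin{itemize}
\item Replace each $C_1$ by $C_k$. A transition of index $i$ gets the label of the
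corresponding old transition of index $\kappa_1(i)$.
\item For each type $\theta$, replace $t_\theta$ by one transition for each $k$-type
that refines $\theta$, with the label of $t_\theta$. Its private preplaces are filled
by the selections $\s{sel}(\theta,\cdot)$ and by the three $\s{stop}$ transitions
named in the $k$-type.
\item Replace the link places by two marked places. The first is a preplace of
$t_\alpha$, $t_\beta$ and the transitions for the $k$-types of points in $\Gamma$.
The second is a preplace of the transitions for all other $k$-types.
\end{itemize}
By Claim~\ref{cl-counter} and $\kappa_1\circ\kappa_k=\kappa_1$, the net $N'$ is
one-safe and has the same events, labels and causality as $N_\A$. The same pairs of
final events are enabled together. A pair in the first case of Claim~\ref{cl-final}
uses the same new place, since $\Gamma$ is closed under adjacency. A pair in the
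second case uses different places, since $\Gamma$ has no accepting point. So the
immediate conflicts agree too, and $N'\cong N_\A$.

Finally, $N'$ is finite and has no silent transitions. It is distributed by
Observation~\ref{obs-blocks}. The blocks are the pairs $\{\s{go}_i,\s{stop}_i\}$,
the pairs of selections, and the posttransitions of each of the two new places.
\end{proof}

\section{Conclusion}

We have shown that the plain one-safe nets with a causal distributed implementation
admit neither a decidable characterisation nor one by forbidden finite patterns.
Undecidability does not depend on the choice of the equivalence, on the use of
silent transitions, or on the finiteness of implementations. For withdrawal-free
implementations we have given an exact characterisation, the absence of an unfolded
\M. For unrestricted implementations we have no exact characterisation: the class
lies strictly between the nets without an unfolded \M\ and those without an anchored
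one. The second inclusion is strict because an anchored unfolded \M\ of $P$ would
occur in some $P_k$.

Several questions remain. We do not know whether causal distributability is
decidable for nets with finitely many events, nor its exact degree of
unsolvability for finite one-safe nets. It would also be useful to know whether
every finite one-safe net without a long \M\ has a finite causal implementation.
Specifications that are not one-safe are outside the scope of this paper.

Distributed nets, and the impossibility of distributing a fully reachable pure \M,
go back to \cite{GGS08}. That paper also implements the nets without a long \M, for
a semantics that does not observe causality. The converse for all nets without a
fully reachable pure \M\ is due to \cite{GGS12,GGS13}. The idea of moving an enabled
action to another component, which we use in Section~\ref{sec-withdrawal}, comes
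from the conflict replicating implementation given there. In other work on
distributable nets, such as \cite{BCD02}, the locations of the actions are
prescribed.

The closest earlier result on causality is by Schicke, Peters and Goltz
\cite{SPG11}; see also \cite{PSGN16}. They show that one particular net, a repeated
\M, has no finite one-safe distributed implementation up to completed pomset trace
equivalence. That equivalence ignores branching time, and under it their net has an
infinite implementation. Their theorem and ours thus concern different notions of
implementation, and neither implies the other.

Some of our tools have precedents elsewhere. Building a net from an event structure
is due to Nielsen, Plotkin and Winskel \cite{NPW81}. Sets of events closed under
immediate conflict appear, for the purpose of assigning probabilities, as the cells
of \cite{VVW06} and the branching cells of \cite{AB06}. The maximal configuration
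with two possible outcomes in Lemma~\ref{lem-agree} adapts the bivalence argument of
Fischer, Lynch and Paterson \cite{FLP85}. Independent counters in the unfolding of a
one-safe net were used by Jurdzi\'nski, Nielsen and Srba \cite{JNS03} to prove
hereditary history preserving bisimilarity undecidable. There the counters are
explored by the moves of a game, whereas here they are explored by a chain of
conflicts.

\end{document}
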